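\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\begin{document}

\title[Operator algebras without matrix norms]{A holomorphic characterization of operator algebras without matrix norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 47L30, 46L70; Secondary 17C65, 46G20}
\keywords{symmetric part, partial triple product, Jordan operator algebra, tracial state, von Neumann's inequality}

\begin{abstract}
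A complex Banach space whose symmetric part contains a unit and has no tracial state is shown to be isometric to a Jordan algebra of Hilbert space operators. Neither a product nor matrix norms are assumed, and traces are exactly the obstruction. In particular, von Neumann's inequality characterizes the operator algebras among the unital Banach algebras containing a given C$^*$-algebra if and only if that C$^*$-algebra has no tracial state. The first step, which answers a question of Neal and Russo, is that the partial triple product of every Banach space is contractive.
\end{abstract}

\maketitle

\section{Introduction and background}

\subsection{Introduction}
Let $X$ be a unital Jordan operator algebra, that is, a closed subspace of $B(H)$ which contains $I$ and the squares of its elements. The vector field $z\mapsto I-z^2$ is complete on the open unit ball of $X$, and so the Jordan product can be recovered from $I$ and the holomorphic structure of the ball. In the other direction, the complete vector fields on the ball of any complex Banach space $X$ determine a subspace $S(X)$, the \emph{symmetric part}, and a \emph{partial triple product} $\{x,a,y\}$ for $x,y\in X$ and $a\in S(X)$ (see subsection 1.2). Call $v\in S(X)$ a \emph{unit} of $X\neq0$ if
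\[
\{x,v,v\}=x\qquad(x\in X).
\]
Then $x\circ y=\{x,v,y\}$ is a commutative product on $X$, and $S(X)$ is a unital JB$^*$-algebra for this product. We ask when $X$ is forced to be an algebra of operators.

Neal and Russo \cite{NR} answered this in the presence of matrix norms. They showed that an operator space $A$ is completely isometric to a unital operator algebra if it has a unit which lies in the symmetric part of $K\overline{\otimes}A$ and satisfies a norm inequality on every $M_n(A)$. The theorem of Blecher, Ruan and Sinclair \cite{BRS}, on which theirs rests, also starts from an operator space, as do the characterizations of Jordan operator algebras in \cite{BW,BN}. The characterizations in \cite{BKU2,Kaup83} use only the Banach space, but they concern the selfadjoint case $S(X)=X$.

Our main result assumes neither matrix norms nor $S(X)=X$. It determines exactly which JB$^*$-algebras inside $S(X)$ force all of $X$ to act on a Hilbert space. A state $\tau$ of a JB$^*$-algebra is \emph{tracial} if $\tau((a\circ b)\circ c)=\tau(a\circ(b\circ c))$ for all $a,b,c$.

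\begin{theorem}\label{thm:A}
The following are equivalent for a unital JB$^*$-algebra $Z$.
\begin{description}
\item[(a)] $Z$ has no tracial state.
\item[(b)] Whenever $X$ is a complex Banach space with a unit $v$, and $Z$ is a JB$^*$-subalgebra of $S(X)$ containing $v$, there is a linear isometry $\theta$ of $X$ into some $B(H)$ with $\theta(v)=I$ and
\[
\theta\{x,a,y\}=\tfrac12\big(\theta(x)\theta(a)^*\theta(y)+\theta(y)\theta(a)^*\theta(x)\big)
\]
for all $x,y\in X$ and $a\in S(X)$.
\item[(c)] For every such $X$, the algebra $(X,\circ)$ is bicontinuously isomorphic to a Jordan operator algebra.
\end{description}
\end{theorem}

Even the Jordan identity for $\circ$ is part of the conclusion.

Consider the associative case. A unital Banach algebra \emph{satisfies von Neumann's inequality} if $\|p(x)\|\le\sup_{|\lambda|\le1}|p(\lambda)|$ for all polynomials $p$ and all $\|x\|\le1$. Arazy \cite{ArazyvN} studied these algebras by holomorphic methods. Whether they must be operator algebras is a question recorded in \cite{PS,BCK}; Dixon \cite{Dixon} gave a counterexample to its non-unital form. The answer depends on the C$^*$-algebra which the algebra is required to contain.

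\begin{theorem}\label{thm:B}
The following are equivalent for a unital C$^*$-algebra $D$.
\begin{description}
\item[(a)] $D$ has no tracial state.
\item[(b)] Every Banach algebra which contains $D$ unitally and isometrically, and satisfies von Neumann's inequality, is isometrically isomorphic to an operator algebra.
\item[(c)] Every such algebra is bicontinuously isomorphic to an operator algebra.
\end{description}
\end{theorem}

Thus a copy of a Cuntz algebra is enough, while a copy of the hyperfinite II$_1$ factor is not, although it contains matrix algebras of every size.

Both theorems depend on the following inequality, which settles Problem~1 of \cite{NR} and shows that the norm hypothesis in the main theorem of that paper always holds.

\begin{theorem}\label{thm:C}
In every complex Banach space $X$,
\[
\|\{x,a,y\}\|\le\|x\|\,\|a\|\,\|y\|\qquad(x,y\in X,\ a\in S(X)).
\]
\end{theorem}

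For JB$^*$-triples, Friedman and Russo \cite[Corollary 3]{FR} deduced this from their Gelfand--Naimark theorem. The proof given here uses the convexity of the ball in place of any classification.

The remainder of this section collects the results we quote. Theorem~\ref{thm:C} is proved in section 2. In section 3 we show that an infinite system of Jordan matrix units in the symmetric part produces an operator algebra of coordinates. Section 4 constructs a counterexample from any trace. Theorems~\ref{thm:A} and \ref{thm:B} are proved in section 5, where the absence of traces supplies the matrix units in the bidual.

\subsection{Background}
Let $X_0$ be the open unit ball of a complex Banach space $X$. The facts in this paragraph come from \cite{KU,BKU}; see also \cite{Arazysurvey} and \cite[1.2]{NR}. A holomorphic map $h:X_0\to X$ is a \textbf{complete vector field} if its integral curves exist in $X_0$ for all real times. These fields are polynomials of degree at most two, and they form a real Lie algebra. Their values at $0$ form a closed complex subspace $S(X)$. For $a\in S(X)$ there is exactly one complete field of the form
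\[
h_a(z)=a-\{z,a,z\}
\]
with $\{\cdot,a,\cdot\}$ symmetric and bilinear. The resulting product is bounded and conjugate linear in $a$. Surjective linear isometries preserve $S(X)$ and the product. For $a,b\in S(X)$ put $a\bx b=\{a,b,\cdot\}\in B(X)$. Then $a\bx a$ is hermitian, and for $c\in S(X)$ and $x,y\in X$,
\begin{equation}\label{eq:main}
(a\bx b)\{x,c,y\}=\{(a\bx b)x,c,y\}-\{x,(b\bx a)c,y\}+\{x,c,(a\bx b)y\}.
\end{equation}

The space $S(X)$ is a JB$^*$-triple. The closed subtriple generated by one element $a$ is isometrically isomorphic to some $C_0(\Omega)$, with $a$ corresponding to a nonnegative function \cite{Kaup83}. If $v$ is a unit of $X$, then $S(X)$ is a JB$^*$-algebra with product $\circ$, identity $v$ and involution $a^*=\{v,a,v\}$ \cite{BKU2}. Our reference for JB$^*$-algebras and their selfadjoint parts is \cite{HS}.

\begin{theorem}[Stach\'o \cite{Stacho}, Kaup \cite{Kaup84}]\label{thm:proj}
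Let $J:X\to E$ and $Q:E\to X$ be linear contractions with $QJ=\mathrm{id}$. If $a\in S(E)$, then $Qa\in S(X)$ and $\{x,Qa,y\}=Q\{Jx,a,Jy\}$.
\end{theorem}

\begin{theorem}[Dineen \cite{Dineen}]\label{thm:ultra}
A bounded family $(a_i)$ in $S(X)$ defines an element of the symmetric part of the ultrapower $X_{\mathcal U}$, and $\{(x_i),(a_i),(y_i)\}=(\{x_i,a_i,y_i\})$.
\end{theorem}

The second half of the next statement is due to Le Merdy and Blecher; see \cite[Lemma 1.6.4 and Theorem 2.7.9]{BL}.

\begin{theorem}[Blecher, Ruan, Sinclair \cite{BRS}]\label{thm:brs}
Let $B$ be an operator space with a bilinear product, not assumed associative, which has an identity of norm one and satisfies $\|\xi\eta\|\le\|\xi\|\|\eta\|$ on every $M_n(B)$. Then there is a unital completely isometric homomorphism $\pi:B\to B(H)$. If $B$ is a dual Banach space and the closed unit ball of every $M_n(B)$ is entrywise weak$^*$ closed, then $\pi$ can be chosen weak$^*$ continuous.
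\end{theorem}

\section{Norm of the partial triple product}

The following lemma gives the second order part of the familiar M\"obius transformation of a JB$^*$-triple. We need it on all of $X$.

\begin{lemma}\label{lem:mobius}
Let $a\in S(X)$ with $\|a\|<1$. There are a biholomorphic automorphism $g$ of $X_0$ and an invertible $\Lambda\in B(X)$ such that
\[
g(z)=a+\Lambda\big(z-\{z,a,z\}\big)+O(\|z\|^3).
\]
\end{lemma}

\begin{proof}
In the subtriple $C_0(\Omega)$ generated by $a$, put $b=\tanh^{-1}a$ and $c_t=\tanh(tb)$. Let $g_t$ be the flow of $h_b$. Then $g_t(0)=c_t$, so
\[
g_t(z)=c_t+\Lambda_t\big(z-R_t(z)\big)+O(\|z\|^3)
\]
with $\Lambda_t$ invertible, $R_t$ quadratic, $\Lambda_0=\mathrm{id}$ and $R_0=0$. The terms of degree one and two in $\dot g_t=h_b(g_t)$ give
\[
\dot\Lambda_t=-2(c_t\bx b)\Lambda_t,\qquad \Lambda_t\dot R_t(z)=\{\Lambda_tz,b,\Lambda_tz\}.
\]
For $d\in C_0(\Omega)$, the function $d_t=\cosh^2(tb)\,d$ satisfies $\dot d_t=2(b\bx c_t)d_t$. By (\ref{eq:main}), the element $w_t=\{\Lambda_tz,d_t,\Lambda_tz\}$ then satisfies $\dot w_t=-2(c_t\bx b)w_t$. Hence $w_t=\Lambda_t\{z,d,z\}$.

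For a fixed $t$, choose $d=b\cosh^{-2}(tb)=\dot c_t$, so that $d_t=b$. This gives $\dot R_t(z)=\{z,\dot c_t,z\}$. Therefore $R_1(z)=\{z,a,z\}$, and we take $g=g_1$.
\end{proof}

Taking midpoints in the image of a convex mapping is a classical device (see \cite{Suffridge}). We apply it twice, with opposite signs.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\|a\|<1$, let $g$ be as in Lemma~\ref{lem:mobius}, and put $R(z)=\{z,a,z\}$. Since $X_0$ is convex,
\[
m(x,y)=g^{-1}\Big(\frac{g(x)+g(y)}2\Big)
\]
is a holomorphic map of $X_0\times X_0$ into $X_0$. Modulo terms of order three,
\[
m(x,y)\equiv\frac{x+y}2-\frac{R(x)+R(y)}2+R\Big(\frac{x+y}2\Big)=\frac{x+y}2-R\Big(\frac{x-y}2\Big).
\]
The map $F(x,y)=-m\big(-m(x,y),-m(-x,-y)\big)$ also takes values in $X_0$, and
\[
F(x,y)\equiv R\Big(\frac{x+y}2\Big)-R\Big(\frac{x-y}2\Big)=\{x,a,y\}.
\]
For $x,y\in X_0$, Cauchy's estimate for $\lambda\mapsto F(\lambda x,\lambda y)$ on the unit disc gives $\|\{x,a,y\}\|\le1$. The theorem follows by homogeneity.
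\end{proof}

\section{Definition of the coordinate algebra}

Throughout this section $Y$ is a complex Banach space with a unit $v$. For $a\in S(Y)$ write $L_ax=a\circ x$. Taking $b=c=v$ in (\ref{eq:main}) gives
\begin{equation}\label{eq:circ}
\{x,a^*,y\}=(a\circ x)\circ y+x\circ(a\circ y)-a\circ(x\circ y)\qquad(x,y\in Y).
\end{equation}
If $p$ is a projection in the JB$^*$-algebra $S(Y)$, then (\ref{eq:circ}) shows that $L_p=p\bx p$, so $L_p$ is hermitian. By Theorem~\ref{thm:C}, $\|2L_p-1\|=\|L_{2p-v}\|\le1$. Thus the numerical range and the spectrum of $L_p$ lie in $[0,1]$.

\begin{lemma}\label{lem:max}
If $p\in S(Y)$ is a projection, $p\circ x=x$ and $p\circ y=0$, then $\|x+y\|=\max(\|x\|,\|y\|)$.
\end{lemma}

\begin{proof}
The isometry $\exp(i\pi L_p)$ sends $x+y$ to $y-x$, so $\|x+y\|\ge\max(\|x\|,\|y\|)$.

Now let $\|x\|,\|y\|<1$. By (\ref{eq:main}), $L_p\{y,p,y\}=-\{y,p,y\}$, so $\{y,p,y\}=0$. Since also $\{p,p,y\}=0$, the curves $t\mapsto\tanh(t)p\pm y$ are integral curves of $h_p$. They stay in the ball, so $\|p\pm y\|\le1$. In the same way $\|q\pm x\|\le1$, where $q=v-p$. Finally
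\[
2(x+y)=(q+x)\circ(p+y)-(q-x)\circ(p-y),
\]
and Theorem~\ref{thm:C} gives $\|x+y\|\le1$.
\end{proof}

Let $\Sym_n$ be the JB$^*$-algebra of complex symmetric $n\times n$ matrices, and let $\Sym=\bigcup_n\Sym_n$. \emph{For the rest of this section we assume that there is an injective Jordan $*$-homomorphism $j:\Sym\to S(Y)$.} Put $p_i=j(e_{ii})$ and $s_n=j(I_n)$.

What follows is modelled on Jacobson's coordinatization theorem \cite[2.8.9]{HS}, which cannot be quoted because $Y$ is not known to be a Jordan algebra. As in \cite{NR}, we use isometries instead.

\begin{lemma}\label{lem:lie}
There is a Lie algebra representation $\Gamma$ of $\mathfrak{gl}_n(\CC)$ on $Y$ with $\Gamma(a\bar b)=2j(a)\bx j(b)$ for $a,b\in\Sym_n$. It satisfies $\Gamma(T)j(c)=j(Tc+cT^t)$, it sends hermitian matrices to hermitian operators, and it is compatible with increasing $n$.
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the complex span of the following vector fields on $Y$, for $a,b\in\Sym_n$: the constant fields $j(a)$, the linear fields $j(a)\bx j(b)$, and the quadratic fields $q_b(z)=\{z,j(b),z\}$. The bracket $[q_a,q_b]$ is the cubic part of the complete field $[h_{j(a)},h_{j(b)}]$, so it vanishes. Together with (\ref{eq:main}), this shows that $\mathfrak g$ is a finite dimensional Lie algebra. It is generated by its constant and quadratic fields. It is perfect, since bracketing with $s_n\bx s_n$ multiplies these fields by $\pm1$.

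Restriction to $j(\Sym_n)$ maps $\mathfrak g$ onto the algebra of fields $a+Tz+zT^t+z\bar bz$ on $\Sym_n$, which is the simple algebra $\mathfrak{sp}_{2n}(\CC)$. The kernel is an ideal consisting of linear fields. By comparison of degrees it commutes with the constant and quadratic fields, so it is central. By Levi's theorem $\mathfrak g$ is the direct sum of the kernel and $\mathfrak{sp}_{2n}(\CC)$, and perfectness forces the kernel to be zero.

The inverse of restriction, applied to the linear fields, is $\Gamma$. The products $a\bar b$ span $M_n(\CC)$, which gives compatibility. Since $(a\bar b)^*=b\bar a$ and $j(a)\bx j(b)+j(b)\bx j(a)$ is hermitian, $\Gamma$ preserves hermitian elements.
\end{proof}

\begin{lemma}\label{lem:weights}
$\Gamma$ integrates to a norm continuous action of $U(n)$ on $Y$ by isometries. Its weights are vectors of nonnegative integers with sum at most $2$.
\end{lemma}

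\begin{proof}
Put $H_k=\Gamma(e_{kk})=2L_{p_k}$. Since $SU(n)$ is simply connected, $\Gamma$ integrates on it, and so $\exp2\pi i(H_k-H_l)=1$ for all $k,l$. Let $\chi$ be a character of the commutative unital Banach algebra generated by all the $H_k$. The numbers $\chi(H_k)$ are nonnegative and mutually congruent modulo $\mathbb Z$. Moreover
\[
\sum_{k\le N}\chi(H_k)=2\chi(L_{s_N})\le2\qquad\text{for every }N.
\]
So their common fractional part is zero. Thus $\exp2\pi iH_k$ is a surjective isometry with spectrum $\{1\}$, and by Gelfand's theorem it is the identity. The loop $\exp(2\pi ite_{11})$ generates the fundamental group of $U(n)$, and both assertions follow.
\end{proof}

Hence $Y$ is the direct sum of three subspaces on which $\lambda I_n\in U(n)$ acts as $1$, $\lambda$ and $\lambda^2$. Call the last one $Y_n$. The projection $P_n$ onto it is an average of isometries, so it is contractive. Let
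\[
B=\{x\in Y:H_1x=H_2x=x\},
\]
and let $b\mapsto b^\flat$ be the action on $B$ of the transposition $(12)$. For $n\ge2$, the only highest weights which can occur in $Y_n$ are $(2,0,\dots,0)$ and $(1,1,0,\dots,0)$. Therefore
\[
Y_n\cong(S^2\CC^n\otimes B_+)\oplus(\Lambda^2\CC^n\otimes B_-),\qquad B_\pm=\{b\in B:b^\flat=\pm b\}.
\]
In other words, we may identify
\[
Y_n=\{\xi\in M_n(B):\xi^\flat=\xi\},\qquad\text{where }(\xi^\flat)_{ik}=(\xi_{ki})^\flat,
\]
so that $u\in U(n)$ acts by $\xi\mapsto u\xi u^t$ and $b\in B$ becomes $e_{12}\otimes b+e_{21}\otimes b^\flat$. These two requirements determine the identification. It is therefore compatible with increasing $n$, and $P_n$ acts on $Y_N$ as compression to the upper left corner. Also $j(c)=c\otimes1_B$, where $1_B=j(e_{12}+e_{21})$.

For $b\in B$ and $f,g\in\CC^n$ we write
\[
b[f,g]=fg^t\otimes b+gf^t\otimes b^\flat=b^\flat[g,f],\qquad b[ik]=b[e_i,e_k].
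\]

\begin{definition}\label{def:prod}
For $a,b\in B$, the element $\{a[12],p_2,b[23]\}$ has weight $(1,0,1)$. Define $ab\in B$ by
\[
(ab)[13]=2\{a[12],p_2,b[23]\},
\]
and multiply matrices over $B$ in the usual way.
\end{definition}

Applying the transposition $(13)$ gives $(ab)^\flat=b^\flat a^\flat$. Also
\[
(1_Bb)[13]=\Gamma(e_{12})\,b[23]=b[13].
\]
Since $1_B^\flat=1_B$, the element $1_B$ is a two-sided identity, and it has norm one.

\begin{lemma}\label{lem:formula}
For $\xi,\eta\in Y_n$ and $c\in\Sym_n$,
\[
2\{\xi,j(c),\eta\}=\xi\bar c\eta+\eta\bar c\xi.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:peirce}
\{a[22],p_2,b[13]\}=0\qquad(a,b\in B).
\end{equation}
For $i\notin\{1,3\}$, the weight of $\{a[ii],p_i,b[13]\}$ shows that it has the form $w[13]$. Permutations fixing $1$ and $3$ show that $w$ does not depend on $i$. If $k\notin\{1,3,i\}$, then $\{a[ii],p_k,b[13]\}=0$, since its weight would have a negative coordinate. Summing over $N$ indices outside $\{1,3\}$ gives
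\[
Nw[13]=\Big\{\sum_ia[ii],\sum_ip_i,b[13]\Big\}.
\]
By Theorem~\ref{thm:C} and Lemma~\ref{lem:max}, the right side has norm at most $\|a[22]\|\,\|b\|$. As $N$ is arbitrary, $w=0$.

We may assume $n\ge3$. Let $\Delta(\xi,c,\eta)\in M_n(B)$ be the difference of the two sides in the lemma. It is symmetric in $\xi,\eta$ and equivariant under $U(n)$. Fix $a,b\in B$. By the first fundamental theorem of invariant theory for $U(n)$, there are $w_\nu\in B$ such that
\[
\Delta\big(a[f_1,f_2],gg^t,b[f_3,f_4]\big)=\sum_\nu(g^*f_{\nu1})(g^*f_{\nu2})\,f_{\nu3}f_{\nu4}^t\otimes w_\nu
\]
for all $f_1,\dots,f_4,g\in\CC^n$. Here $\nu$ runs over the permutations of $\{1,2,3,4\}$ with $\nu1<\nu2$.

The coefficient $w_\nu$ is the $(1,3)$ entry obtained by taking $f_{\nu1}=f_{\nu2}=g=e_2$, $f_{\nu3}=e_1$ and $f_{\nu4}=e_3$. By symmetry and the rule $b[f,g]=b^\flat[g,f]$, the left side then has one of the forms
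\[
\Delta(a'[12],e_{22},b'[23]),\qquad\Delta(a'[22],e_{22},b'[13]).
\]
The first vanishes by Definition~\ref{def:prod} and the identity $(a'b')^\flat=b'^\flat a'^\flat$. The second vanishes by (\ref{eq:peirce}). So every $w_\nu$ is zero. The elements $a[f_1,f_2]$ span $Y_n$ and the matrices $gg^t$ span $\Sym_n$, so $\Delta=0$.
\end{proof}

For an arbitrary $\xi\in M_n(B)$ put
\[
\widehat\xi=\begin{bmatrix}0&\xi\\ \xi^\flat&0\end{bmatrix}\in Y_{2n},\qquad\|\xi\|_n=\|\widehat\xi\|_Y.
\]

\begin{proposition}\label{prop:B}
These norms make $B$ an operator space, and $\|\xi\eta\|_n\le\|\xi\|_n\|\eta\|_n$. If $\xi\in Y_n$, then $\|\xi\|_n=\|\xi\|_Y$.
\end{proposition}

\begin{proof}
For $u,w\in U(n)$, the unitary $u\oplus w^t$ carries $\widehat\xi$ to $\widehat{u\xi w}$. A scalar contraction is a convex combination of unitaries, so $\|\alpha\xi\beta\|_n\le\|\alpha\|\|\xi\|_n\|\beta\|$ for $\alpha,\beta\in M_n(\CC)$. A permutation carries $\widehat{\xi\oplus\eta}$ to $\widehat\xi\oplus\widehat\eta$, whose norm is $\max(\|\widehat\xi\|,\|\widehat\eta\|)$ by Lemma~\ref{lem:max}. These are Ruan's axioms.

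Let $\xi,\eta\in M_n(B)$ be contractions, and regard $z=\widehat\xi\oplus\widehat\eta$ as a $4\times4$ block matrix. Let $c\in\Sym_{4n}$ have $I_n$ in the block positions $(2,3)$ and $(3,2)$, and zeros elsewhere. By Lemma~\ref{lem:formula}, $\{z,j(c),z\}=zcz$. This matrix has $\xi\eta$ in position $(1,4)$ and vanishes outside positions $(1,4)$ and $(4,1)$. Hence, by Theorem~\ref{thm:C},
\[
\|\xi\eta\|_n=\|\{z,j(c),z\}\|\le1.
\]

Finally, if $\xi^\flat=\xi$, a real orthogonal matrix carries $\widehat\xi$ to $\xi\oplus(-\xi)$, which has norm $\|\xi\|_Y$.
\end{proof}

\section{Banach algebras built from a trace}

This section is independent of sections 2 and 3. Its purpose is to prove the following.

\begin{proposition}\label{prop:counter}
Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. There is a Banach algebra $A$, containing $M$ unitally and isometrically and satisfying von Neumann's inequality, which has no bicontinuous Jordan isomorphism onto a Jordan operator algebra.
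\end{proposition}

We shall renorm the algebra of operators on a Hilbert space by changing the rule for comparing the lengths of two vectors. Only a few vectors at a time enter into von Neumann's inequality, and the trace lets us measure ``few'' by a rank. The construction was suggested by the distinction between delta-convex and delta-semidefinite quadratic forms in \cite{KKV}. The last step is a test of the kind used by Kwapie\'n \cite{Kwapien}.

Fix $0<\varepsilon\le\frac14$ and an integer $m\ge8\varepsilon^{-2}$. Put
\[
\mathcal E=\{2^{-k}\varepsilon:0\le k<m\},\qquad C=9\cdot4^m\varepsilon^{-2},
\]
and choose $n$ so large that
\begin{equation}\label{eq:n}
(1+\varepsilon)(1+C/\sqrt n)\le1+2\varepsilon.
\end{equation}
Let $(e_l)$ and $(f_k)$ be the standard and Fourier orthonormal bases of $\CC^n$, so that $|f_k^*e_l|=n^{-1/2}$. We regard these vectors as columns in $M^n$, which carries the norm $\|w\|_2=\tau(w^*w)^{1/2}$.

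Give $M_n(M)$ the trace $\Tr[x_{kl}]=\sum_l\tau(x_{ll})$, and let $L^1$ be the associated noncommutative $L^1$ space. For selfadjoint $\gamma\in L^1$, let $s(\gamma)$ be its support projection and put $\rk\gamma=\Tr s(\gamma)$. This rank is subadditive. For $\rho,\sigma\in L^1_+$ and $g\in\CC^n$ define
\begin{gather*}
\omega_{g,\eta}(\rho)=\inf\{\Tr(\rho ww^*):w\in M^n,\ \|w-g\|_2\le\eta\},\\
\Omega_e=\frac1m\sum_{\eta\in\mathcal E}\sum_{l}\omega_{e_l,\eta},\qquad
\Omega_f=\frac1m\sum_{\eta\in\mathcal E}\sum_{k}\omega_{f_k,\eta},\\
\Theta(\rho,\sigma)=(1+4\varepsilon)\Tr\rho-\varepsilon\Tr\sigma-\Omega_e(\rho)-\Omega_f(\sigma).
\end{gather*}
Each $\omega_{g,\eta}$ is an infimum of positive continuous linear functionals. So $\Theta$ is positively homogeneous, subadditive and weakly lower semicontinuous, and
\begin{equation}\label{eq:upper}
\Theta(\rho,\sigma)\le2\Tr\rho-\varepsilon\Tr\sigma.
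\end{equation}

\begin{lemma}\label{lem:remove}
Let $\rho,\sigma\in L^1_+$ and $r=\max(\rk\rho,\rk\sigma)$, with $0<r\le9$. Let $p$ be a projection with $\Tr p\ge r/2$, and suppose $tp\le\rho$ and $tp\le\sigma$ for some $t>0$. Then
\[
\Theta(\rho-tp,\sigma-tp)<\Theta(\rho,\sigma).
\]
\end{lemma}

\begin{proof}
Put $F_\eta=\{l:\|s(\rho)e_l\|_2>\eta\}$ and $Q_\eta=\sum_{l\in F_\eta}e_le_l^*$. Since $\sum_l\|s(\rho)e_l\|_2^2=\rk\rho$, we have $|F_\eta|\le C$. Summing a geometric series for each $l$ gives
\[
\sum_{\eta\in\mathcal E}\eta^2|F_\eta|\le\tfrac43r.
\]
If $l\notin F_\eta$, the choice $w=(1-s(\rho))e_l$ shows that $\omega_{e_l,\eta}(\rho)=0$. For $l\in F_\eta$ we use
\begin{align*}
\omega_{e_l,\eta}(\rho)-\omega_{e_l,\eta}(\rho-tp)&\le t(\|pe_l\|_2+\eta)^2\\
&\le t(1+\varepsilon)\|pe_l\|_2^2+t(1+\varepsilon^{-1})\eta^2.
\end{align*}
Since $4(1+\varepsilon^{-1})/(3m)\le5\varepsilon/24$, it follows that
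\[
\Omega_e(\rho)-\Omega_e(\rho-tp)\le\frac{t(1+\varepsilon)}m\sum_{\eta\in\mathcal E}\Tr(pQ_\eta)+\frac{5t\varepsilon r}{24}.
\]

The same estimate holds for $\Omega_f$ and $\sigma$, with projections $Q'_\eta$ onto spans of at most $C$ of the vectors $f_k$. The Hilbert--Schmidt norm of the scalar matrix $Q_\eta Q'_\eta$ is at most $C/\sqrt n$, so
\[
\|Q_\eta+Q'_\eta\|\le1+\|Q_\eta Q'_\eta\|\le1+C/\sqrt n.
\]
Using (\ref{eq:n}) and $\Tr p\ge r/2$, we conclude that
\begin{align*}
\Theta(\rho,\sigma)-\Theta(\rho-tp,\sigma-tp)
&\ge t\Big((1+3\varepsilon)\Tr p-(1+2\varepsilon)\Tr p-\frac{5\varepsilon r}{12}\Big)\\
&\ge t\varepsilon r/12>0.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:gap}
Let $\rho,\sigma\in L^1_+$ have rank at most $9$, and put $\gamma=\rho-\sigma$. There are $\rho',\sigma'\in L^1_+$ of rank at most $2\rk\gamma$ with $\gamma=\rho'-\sigma'$ and $\Theta(\rho',\sigma')\le\Theta(\rho,\sigma)$. In particular, $\Theta(\rho,\rho)\ge0$.
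\end{lemma}

\begin{proof}
Order intervals in $L^1$ are weakly compact. So $\Theta(\rho-\kappa,\sigma-\kappa)$ attains a minimum over the $\kappa\ge0$ with $\kappa\le\rho$ and $\kappa\le\sigma$. Let $(\rho',\sigma')$ be a minimizing pair and let $r$ be the larger of its two ranks, say $r=\rk\rho'$; the other case is symmetric.

Suppose $r>2\rk\gamma$. The spectral projections $p_t$ and $q_t$ of $\rho'$ and $\sigma'$ for $[t,\infty)$ both lie under $s(\sigma')\vee s(\gamma)$. Hence
\[
\Tr(p_t\wedge q_t)\ge\Tr p_t+\Tr q_t-\rk\sigma'-\rk\gamma.
\]
As $t\downarrow0$, the right side tends to $r-\rk\gamma>r/2$. For small $t$, Lemma~\ref{lem:remove} with $p=p_t\wedge q_t$ contradicts minimality. The last assertion is the case $\gamma=0$.
\end{proof}

For selfadjoint $\gamma\in L^1$ of rank at most $2$, put
\[
G(\gamma)=\inf\{\Theta(\rho,\sigma):\rho,\sigma\in L^1_+,\ \gamma=\rho-\sigma,\ \rk\rho\le4,\ \rk\sigma\le4\}.
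\]
This function is positively homogeneous. By Lemma~\ref{lem:gap}, the infimum is unchanged if $4$ is replaced by $9$.

\begin{lemma}\label{lem:G}
Let $\alpha,\beta\in L^1_+$ have rank at most $1$.
\begin{description}
\item[(a)] $G(\gamma+\gamma'-\beta)\le G(\gamma)+G(\gamma')$ whenever all three arguments have rank at most $2$.
\item[(b)] $\varepsilon\Tr\alpha-2\Tr\beta\le G(\alpha-\beta)\le2\Tr\alpha-\varepsilon\Tr\beta$.
\end{description}
\end{lemma}

\begin{proof}
Let $(\rho,\sigma)$ and $(\rho',\sigma')$ be admissible for $\gamma$ and $\gamma'$. The pair $(\rho+\rho',\sigma+\sigma'+\beta)$ has ranks at most $9$, and $\Theta(0,\beta)\le0$. This gives (a).

The upper bound in (b) is (\ref{eq:upper}). If $(\rho,\sigma)$ is admissible for $\alpha-\beta$, then $\rho+\beta=\sigma+\alpha$. So Lemma~\ref{lem:gap} gives
\[
0\le\Theta(\rho+\beta,\sigma+\alpha)\le\Theta(\rho,\sigma)+2\Tr\beta-\varepsilon\Tr\alpha.\qedhere
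\]
\end{proof}

Let $\mathcal H=L^2(M)\oplus L^2(M)^n$, with $M$ acting by left multiplication. Write its elements as $\zeta=(\zeta_0,\zeta_1)$ with $\zeta_1$ a row. Then $[\zeta]=\zeta_1^*\zeta_1\in L^1_+$ has rank at most $1$ and trace $\|\zeta_1\|^2$. Define
\begin{gather*}
d(\zeta',\zeta)=\|\zeta'_0\|^2-\|\zeta_0\|^2+G([\zeta']-[\zeta]),\\
\mathcal B=\{T\in B(\mathcal H):d(T\zeta,\zeta)\le0\text{ for all }\zeta\in\mathcal H\}.
\end{gather*}

\begin{lemma}\label{lem:Aeps}
The Minkowski functional $\|\cdot\|_\varepsilon$ of $\mathcal B$ is an equivalent algebra norm on $B(\mathcal H)$. The resulting Banach algebra $A_\varepsilon$ contains $M$ isometrically and satisfies von Neumann's inequality.
\end{lemma}

\begin{proof}
The set $\mathcal B$ is invariant under unimodular scalars. By Lemma~\ref{lem:G}(b), it lies between the operator norm balls of radii $(\varepsilon/2)^{1/2}$ and $(2/\varepsilon)^{1/2}$. By Lemma~\ref{lem:G}(a),
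\[
d(ST\zeta,\zeta)\le d(ST\zeta,T\zeta)+d(T\zeta,\zeta),
\]
so $\mathcal B$ is closed under products. The same lemma and the identity
\[
[t\zeta'+(1-t)\zeta'']=t[\zeta']+(1-t)[\zeta'']-t(1-t)[\zeta'-\zeta'']
\]
show that $d$ is convex in its first variable. So $\mathcal B$ is convex, and the first assertion follows.

If $a\in M$ is a contraction, then $[a\zeta]-[\zeta]=-[(1-a^*a)^{1/2}\zeta]$, so $a\in\mathcal B$. Thus $\|a\|_\varepsilon\le\|a\|$ on $M$. Equality holds because the spectral radius of $a^*a$ is $\|a\|^2$ and is at most $\|a^*\|_\varepsilon\|a\|_\varepsilon$.

Let $\|T\|_\varepsilon<1$ and $|\lambda|<1$. Expanding the squares and using the homogeneity of $G$ gives
\[
d\big((T+\lambda)\zeta,(1+\bar\lambda T)\zeta\big)=(1-|\lambda|^2)\,d(T\zeta,\zeta).
\]
Hence $(T+\lambda)(1+\bar\lambda T)^{-1}\in\mathcal B$, and so $\varphi(T)\in\mathcal B$ for every finite Blaschke product $\varphi$. By Carath\'eodory's theorem, a polynomial bounded by one on the disc is a locally uniform limit of such products. The spectrum of $T$ lies in the open disc, so von Neumann's inequality holds for $T$, and by continuity on the closed ball.
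\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Define rank one operators on $\mathcal H$ by
\[
x_k\zeta=(\tau(\zeta_1f_k)1,\,0),\qquad y_l\zeta=(0,\,\tau(\zeta_0)e_l^*).
\]
We have $\omega_{e_l,\eta}(e_le_l^*)\ge(1-\varepsilon)^2$ for $\eta\in\mathcal E$. So $\Theta(e_le_l^*,0)\le6\varepsilon$, and
\[
d\big((6\varepsilon)^{-1/2}y_l\zeta,\zeta\big)\le|\tau(\zeta_0)|^2-\|\zeta_0\|^2\le0.
\]
Thus $\|y_l\|_\varepsilon\le\sqrt{6\varepsilon}$.

Next, if $\|w-f_k\|_2\le\varepsilon$, then $|\tau(\zeta_1f_k)|\le\|\zeta_1w\|_2+\varepsilon\|\zeta_1\|$, and $\|\zeta_1w\|_2^2=\Tr([\zeta]ww^*)$. Square, take the infimum over $w$, and average over $\mathcal E$. This gives
\[
|\tau(\zeta_1f_k)|^2\le2\Omega_f([\zeta])+2\varepsilon\|\zeta_1\|^2=-2\Theta(0,[\zeta])\le-2G(-[\zeta]).
\]
Thus $\|x_k\|_\varepsilon\le\sqrt2$.

Put $u_{kl}=f_k^*e_l$ and $z=\sum_{k,l}u_{kl}(x_ky_l+y_lx_k)$. The vector $(1,0)$ is an eigenvector of $z$ with eigenvalue $\sum|u_{kl}|^2=n$, so $\|z\|_\varepsilon\ge n$. Let $\pi:A_\varepsilon\to B(H)$ be a bounded Jordan homomorphism. Then $\pi(z)$ is a sum of two terms, each the product of a row, a scalar unitary matrix and a column. Therefore
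\[
\|\pi(z)\|\le2n\max_k\|\pi(x_k)\|\max_l\|\pi(y_l)\|\le\sqrt{48\varepsilon}\,\|\pi\|^2\|z\|_\varepsilon.
\]

Let $A$ be the $\ell^\infty$-sum of the algebras $A_\varepsilon$ for $\varepsilon=\frac14,\frac15,\dots$, with $M$ embedded diagonally. It satisfies von Neumann's inequality, and by the last estimate no bounded Jordan homomorphism $A\to B(H)$ is bounded below.
\end{proof}

\section{Main result}

We need three more lemmas. The first is assembled from the structure theory of JB-algebras.

\begin{lemma}\label{lem:dich}
A unital JB$^*$-algebra $Z$ satisfies at least one of the following.
\begin{description}
\item[(i)] There is an injective Jordan $*$-homomorphism $j:\Sym\to Z^{**}$ such that $j(I_n)\to1$ weak$^*$.
\item[(ii)] $Z$ has a unital Jordan $*$-homomorphism into a von Neumann algebra with a faithful normal tracial state.
\item[(iii)] $Z_{sa}$ has a homomorphism onto the exceptional algebra $H_3(\mathbb O)$.
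\end{description}
Moreover, (i) holds if and only if $Z$ has no tracial state.
\end{lemma}

\begin{proof}
Suppose (ii) and (iii) fail. By the GNS construction, $Z$ has no unital Jordan $*$-homomorphism into a C$^*$-algebra with a tracial state. By \cite[7.2.3]{HS}, $Z_{sa}$ is a JC-algebra, so $Z^{**}_{sa}$ is a JW-algebra. It has no summand of type I$_2$: such a summand has a representation onto a spin factor, and a spin factor embeds unitally in a Clifford C$^*$-algebra, which has a tracial state \cite[Chapter 6]{HS}. Therefore $Z^{**}_{sa}$ is reversible \cite[5.3.10]{HS}, and so it is the selfadjoint part of a weakly closed real $*$-algebra $R$ of operators.

The algebra $R$ is a Baer $*$-ring with polar decomposition, so the usual comparison theory of projections applies to it \cite[\S\S14--17]{Berberian}. If $R$ had a nonzero finite central summand $R_0$, then $M_2(R_0)$ would be finite. So would the complexification of $R_0$, which is a von Neumann algebra and a unital real $*$-subalgebra of $M_2(R_0)$. It would have a tracial state, a contradiction. Hence $R$ is properly infinite, and it contains matrix units $(u_{ik})_{i,k\ge1}$ with $\sum u_{ii}=1$. Define $j(c)=\sum c_{ik}u_{ik}$ for real symmetric $c$, and complexify. This gives (i).

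Each of (ii) and (iii) gives $Z$ a tracial state. Conversely, a tracial state of $Z$ extends to a normal tracial state $\tau$ of $Z^{**}$. Suppose that (i) also holds, and put $p_i=j(e_{ii})$ and $s=j(e_{ik}+e_{ki})$ with $i\ne k$. The identity $\tau((p_i\circ s)\circ s)=\tau(p_i\circ s^2)$ gives $\tau(p_i)=\tau(p_k)$. This is incompatible with $\sum_i\tau(p_i)=1$.
\end{proof}

The next proof adapts the arguments of Dineen \cite{Dineen} and of Barton and Timoney \cite{BT}.

\begin{lemma}\label{lem:bidual}
Let $v$ be a unit of $X$, let $Z$ be a JB$^*$-subalgebra of $S(X)$ containing $v$, and put $Y=X^{**}$. Then $v$ is a unit of $Y$, and $Z^{**}$ is a JB$^*$-subalgebra of $S(Y)$. For each $y\in X$, the map $(x,a)\mapsto\{x,a,y\}$ is separately weak$^*$ continuous on $Y\times Z^{**}$ and extends the given map on $X\times Z$.
\end{lemma}

\begin{proof}
By local reflexivity \cite[Proposition 6.7]{Heinrich}, there are an ultrafilter $\mathcal U$ and a linear isometry $J:Y\to X_{\mathcal U}$ extending the diagonal embedding of $X$, such that $Jx=(x_i)$ implies $x_i\to x$ weak$^*$ along $\mathcal U$. Given $a\in Z^{**}$, choose a bounded family $(a_k)$ in $Z$ which converges weak$^*$ to $a$ along an ultrafilter $\mathcal V$.

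Let $\mathcal W$ be either of the two iterated products of $\mathcal U$ and $\mathcal V$. Regard $J$ as a map into $X_{\mathcal W}$, and let $Q:X_{\mathcal W}\to Y$ be the weak$^*$ limit. By Theorems~\ref{thm:proj} and \ref{thm:ultra}, $a\in S(Y)$, and for $x\in Y$ and $y\in X$,
\[
\{x,a,y\}=\lim_{i,\mathcal U}\lim_{k,\mathcal V}\{x_i,a_k,y\}=\lim_{k,\mathcal V}\lim_{i,\mathcal U}\{x_i,a_k,y\}.
\]
The two iterated weak$^*$ limits are the two Arens extensions of $\{\cdot,\cdot,y\}$. One is weak$^*$ continuous in $x$ and the other in $a$, which proves the last assertion.

Taking $a=y=v$ shows that $v$ is a unit of $Y$. By (\ref{eq:circ}), $a\circ x=\{x,a^*,v\}$, where $a^*=\{v,a,v\}$. So the involution is weak$^*$ continuous on $Z^{**}$, and $a\circ x$ is separately weak$^*$ continuous on $Z^{**}\times Y$. On $Z^{**}$ these operations therefore agree with the usual ones.
\end{proof}

The third lemma goes back to Arazy \cite{ArazyvN}. We include a short proof of the form needed here.

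\begin{lemma}\label{lem:vN}
Let $A$ satisfy von Neumann's inequality. Then $1$ is a unit of the Banach space $A$, and $x\circ y=\frac12(xy+yx)$. The space $S(A)$ is a C$^*$-algebra for the product of $A$. It contains every contraction which has a contractive left or right inverse, and hence every unital C$^*$-subalgebra of $A$.
\end{lemma}

\begin{proof}
The maps $z\mapsto(z+\tanh t)(1+z\tanh t)^{-1}$ preserve the open ball and form the flow of $1-z^2$. This proves the first assertion.

Let $b,c$ be contractions with $bc=1$. Theorem~\ref{thm:proj}, applied to the left multiplications and then to the right multiplications by $b$ and $c$, gives $bS(A)\subset S(A)$ and $S(A)c\subset S(A)$. In particular $b,c\in S(A)$. The JB$^*$-algebra $S(A)$ is spanned by the elements $e^{ih}$ with $h=h^*$, and these are contractions with contractive inverses. So $S(A)$ is a subalgebra spanned by hermitian elements, and it is a C$^*$-algebra by the Vidav--Palmer theorem.
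\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(a)$\Rightarrow$(b). By Lemmas~\ref{lem:dich} and \ref{lem:bidual}, section 3 applies to $Y=X^{**}$, with $j$ taking values in $Z^{**}$ and $s_n\to v$ weak$^*$.

The operators $L_a$, $a\in Z^{**}$, are weak$^*$ continuous. By (\ref{eq:circ}) so are the operators $\Gamma(T)$, and therefore so are the elements of $U(n)$ and the projections onto the weight spaces. Consequently $B$ is weak$^*$ closed, the entries of $P_nx$ depend weak$^*$ continuously on $x$, and $\xi\mapsto\widehat\xi$ is weak$^*$ continuous. The last fact shows that the closed unit ball of $M_n(B)$ is weak$^*$ closed. By Proposition~\ref{prop:B} and Theorem~\ref{thm:brs}, there is a weak$^*$ continuous unital completely isometric homomorphism $\pi:B\to B(H)$.

Let $E_n$ be the projection of $\ell^2\otimes H$ onto $\CC^n\otimes H$, and let $\pi_n$ denote $\pi$ applied entrywise. For $x\in Y$ define $\theta(x)\in B(\ell^2\otimes H)$ by
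\[
E_n\theta(x)E_n=\pi_n(P_nx)\qquad(n\ge2).
\]
Then $\theta(v)=I$, and $\|\theta(x)\|=\sup_n\|P_nx\|\le\|x\|$ by Proposition~\ref{prop:B}. For $n\ge k$, inspection of the weight spaces gives
\[
L_{s_k}P_nx=2L_{s_k}L_{s_n}x-L_{s_k}x.
\]
The right side tends weak$^*$ to $L_{s_k}x$ as $n\to\infty$, and this tends weak$^*$ to $x$ as $k\to\infty$. Since $\|L_{s_k}\|\le1$, we get $\|x\|\le\sup_n\|P_nx\|$. So $\theta$ is an isometry.

Now let $x,y\in X$ and $n\ge k$. Equivariance under the centre of $U(n)$ gives $P_n\{x,s_k,y\}=\{P_nx,s_k,P_ny\}$. Hence, by Lemma~\ref{lem:formula},
\[
2\,\theta\{x,s_k,y\}=\theta(x)E_k\theta(y)+\theta(y)E_k\theta(x).
\]
By Lemma~\ref{lem:bidual}, $\{x,s_k,y\}\to x\circ y$ weak$^*$. The matrix entries of $\theta$ are weak$^*$ continuous, and $E_k\to I$ strongly, so
\[
2\,\theta(x\circ y)=\theta(x)\theta(y)+\theta(y)\theta(x).
\]
If $a=a^*\in S(X)$, then $\|e^{it\theta(a)}\|=\|e^{ita}\|=1$ for all real $t$, so $\theta(a)$ is selfadjoint. The formula in (b) now follows from (\ref{eq:circ}).

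(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Suppose $Z$ has a tracial state, so that (ii) or (iii) of Lemma~\ref{lem:dich} holds. In case (iii), take $X=Z$. It violates Glennie's identity, because $H_3(\mathbb O)$ does, so it does not embed in any associative algebra.

In case (ii), let $\phi:Z\to M$ be the homomorphism and let $A\supset M$ be as in Proposition~\ref{prop:counter}. Put $X=Z\oplus_\infty A$. A pair of complete vector fields is complete on the product of the two balls. So by Lemma~\ref{lem:vN}, $(1,1)$ is a unit of $X$, the product $\circ$ is computed coordinatewise, and the graph of $\phi$ is a unital copy of $Z$ in $S(X)$. Since $(X,\circ)$ contains $A$ as a closed subalgebra, (c) fails.
\end{proof}

To pass from the Jordan product to the associative one, we use a commutator argument in the tradition of Jacobson and Rickart \cite{JR}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
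(a)$\Rightarrow$(b). Let $A$ be as in (b). The von Neumann algebra $D^{**}$ is properly infinite, so $D$ satisfies (i) of Lemma~\ref{lem:dich} and has no tracial state as a JB$^*$-algebra. By Lemma~\ref{lem:vN} and Theorem~\ref{thm:A}, there is a unital isometric Jordan homomorphism $\theta:A\to B(H)$ which preserves adjoints on $D$. By \cite[Theorem 3.3]{Stormer}, there is a central projection $q\in\theta(D)''$ such that on $D$ the map $q\theta$ is multiplicative and $(1-q)\theta$ is antimultiplicative.

Since $[[a,b],x]=4\big(a\circ(b\circ x)-b\circ(a\circ x)\big)$, we have
\begin{equation}\label{eq:comm}
\theta([d,x])=[(2q-1)\theta(d),\theta(x)]\qquad(x\in A)
\end{equation}
whenever $d=[a,b]$ with $a,b\in D$. The commutators span a dense subspace of $D$, since otherwise the Hahn--Banach theorem and the Jordan decomposition of functionals would give a tracial state. So (\ref{eq:comm}) holds for all $d\in D$. Taking $d=1$ shows that $q$ commutes with $\theta(A)$. After composing $(1-q)\theta$ with a transposition, we may assume $q=1$.

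Now (\ref{eq:comm}) and the Jordan property give $\theta(dx)=\theta(d)\theta(x)$ for $d\in D$. The map $\delta(x,y)=\theta(xy)-\theta(x)\theta(y)$ is antisymmetric and satisfies $\delta(dx,y)=\theta(d)\delta(x,y)$. Computing $\delta(ax,by)$ in the two possible orders gives $\theta([a,b])\delta(x,y)=0$ for $a,b\in D$. By density again, $\delta=0$. So $\theta$ is an isometric homomorphism.

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). If $D$ has a tracial state, let $\phi$ be its GNS representation and $M=\phi(D)''$. With $A$ as in Proposition~\ref{prop:counter}, the algebra $D\oplus_\infty A$ contains $D$ as the graph of $\phi$ and violates (c).
\end{proof}

The following consequence mentions neither involutions nor matrices.

\begin{corollary}
Let $A$ satisfy von Neumann's inequality, and suppose it contains contractions $b_1,b_2,c_1,c_2$ with $b_ic_k=\delta_{ik}1$. Then $A$ is isometrically isomorphic to an operator algebra.
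\end{corollary}

\begin{proof}
By Lemma~\ref{lem:vN}, the four elements lie in the C$^*$-algebra $S(A)$. A tracial state would take the value $2$ on the idempotent $c_1b_1+c_2b_2$. This is impossible, since an idempotent is similar to a projection. Now apply Theorem~\ref{thm:B} with $D=S(A)$.
\end{proof}

\begin{remark}
In \cite{NR} the symmetric part is computed in $K\overline{\otimes}A$, and no fixed $M_k(A)$ could carry the same information. Indeed, Proposition~\ref{prop:counter} with $M=M_k(\CC)$ gives a Banach algebra of the form $M_k(A')$, whose identity is a unit and whose symmetric part contains $M_k(\CC)$, while $A'$ is not isomorphic to an operator algebra. For $k=1$ it shows that the question recorded in \cite{PS,BCK} has a negative answer unless some hypothesis is added.
\end{remark}

Two questions are left open by these methods.

\begin{problem}
Let $X$ be a Banach space which need not have a unit. Which conditions on the JB$^*$-triple $S(X)$ alone ensure that some isometry of $X$ into $B(H)$ preserves the partial triple product?
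\end{problem}

\begin{problem}
If a unital Banach algebra satisfies von Neumann's inequality, must its commuting pairs of contractions satisfy And\^o's inequality? By Theorem~\ref{thm:B}, they do when the symmetric part has no tracial state.
\end{problem}

\end{document}
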